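# Mechanical squeezing at any cooperativity via heralded continuous measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous position measurement squeezes an oscillator below its zero-point motion only above a threshold cooperativity. We show that the threshold disappears if the detector may reject some runs. A non-Gaussian filter on one mode of the output light, followed by homodyne detection, heralds squeezing at any temperature and any nonzero cooperativity and efficiency. We bound the performance of all detectors at every success probability $P$, and prove that the smallest attainable variance falls as $1/\ln(1/P)$, with a coefficient that we determine exactly. Accepting one run in a thousand lowers the required cooperativity threefold relative to the best deterministic detector.

---

Monitoring a mechanical oscillator reduces the uncertainty in its motion. Combined with feedback, this has brought membranes and levitated particles close to their ground states [1,2]. A sufficiently fast position measurement goes further and prepares a squeezed state [3,4], a resource for sensing and for tests of macroscopic quantum mechanics. A recent experiment reached a conditional variance of $1.07\pm0.04$ times the zero-point level [5].

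Meng *et al.* [6] solved this problem for homodyne detection of an oscillator in a thermal bath. They found that quantum squeezing requires a cooperativity

$$
C>\frac{n_{\rm tot}^{1/3}Q^{2/3}}{4\eta},\qquad n_{\rm tot}=n_{\rm th}+\tfrac12+C, \tag{1}
$$

where $n_{\rm th}$ is the bath occupancy, $Q$ the quality factor and $\eta$ the efficiency. Later work optimized the homodyne angle [7,8], included structural damping and several modes [9], and relaxed the criterion by using feedback to soften the trap, which enlarges the reference zero-point motion [10]. Backaction can be evaded by modulating the drive [11,12] or the local oscillator phase [13,14]. Of the homodyne schemes for a given probe field, the time-dependent one of Müller-Ebhardt *et al.* [14] gives the smallest variance. All of these protocols are Gaussian. Their conditional variance is the same for every outcome, so rejecting outcomes cannot lower it.

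Rejection is known to help when the measurement is non-Gaussian. It improves the estimation of phases [15] and displacements [16] in the accepted runs, distills optical squeezing [17], and heralds nonclassical mechanical states at weak coupling [18,19]. It gives no net metrological gain once failures are counted [20], but a failed state preparation can simply be repeated. Here, we ask how small a variance can be heralded with probability $P$ by an arbitrary measurement on the light leaving a continuously monitored, thermally driven oscillator.

We obtain three results. First, an explicit detector divides the required cooperativity by a factor that grows without limit as $P$ decreases. Second, a bound on all detectors shows that this one is close to optimal at practical success probabilities. Third, we find the exact leading behavior of the optimal variance as $P\to0$, for any cavity linewidth and detuning. The variance is reduced in absolute units, so the improvement does not depend on which frequency defines the zero-point motion.

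Our starting point is the model of Ref. [6]: an oscillator of frequency $\Omega$ and damping rate $\Gamma=\Omega/Q$, coupled at rate $g$ to a cavity of linewidth $\kappa$ that is driven resonantly by coherent light. The cooperativity is $C=4g^2/\Gamma\kappa$ and the measurement speed is $\mu=C\Gamma$. We take $[q,p]=2i$, so that the zero-point variance is one. After eliminating the cavity,

$$
\begin{aligned}
\dot q&=\Omega p, & \dot p&=-\Omega q-\Gamma p+f+2\sqrt{\eta\mu}\,x,\\
X&=x, & Y&=y+2\sqrt{\eta\mu}\,q .
\end{aligned} \tag{2}
$$

Here $X$ and $Y$ are the amplitude and phase quadratures that reach the detector. The vacuum noises $x$ and $y$ combine the input and loss ports. They have unit spectral density and obey $[x(t),y(t')]=2i\delta(t-t')$. The independent force $f$ contains the thermal noise and the backaction of the lost light. Its symmetrized spectral density is $4\Gamma n_0$, where $n_0=n_{\rm th}+\frac12+(1-\eta)C$. The fast-cavity and high-temperature approximations in Eq. (2) enter our closed-form expressions, but not the general lower bound or the limit law, Eq. (11).

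We fix a quadrature $\xi=q(0)\cos\theta+p(0)\sin\theta$ and allow any measurement on the light received at $t<0$. Its accepted outcomes are described by positive operators $\Pi_m$ with $\sum_m\Pi_m\le1$, and each supplies an estimate $c_m$. The optimal heralded variance is

$$
V(P)=\inf\Big\{\frac1P\sum_m\big\langle\Pi_m(\xi-c_m)^2\big\rangle\;:\;\sum_m\langle\Pi_m\rangle=P\Big\}. \tag{3}
$$

This covers adaptive, photon-counting and collective detection. If $V(P)<1$, the accepted ensemble is quantum squeezed once each run is displaced by its estimate.

To construct a detector, write $q=q_0+q_{\rm ba}$ and $\xi=\xi_0+\xi_{\rm ba}$, separating the responses to $f$ and to $x$. The second parts are linear functionals of $X$. For any real weight $h(t)$ on $t<0$, the operator

$$
Z=\int h\,\big(Y-2\sqrt{\eta\mu}\,q_{\rm ba}\big)\,dt+\xi_{\rm ba} \tag{4}
$$

is therefore a quadrature of the received light, and a shaped local oscillator can measure it [13,14]. As an estimate of $\xi$, its error is

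$$
\xi-Z=R_h-\|h\|\,y_h,\qquad R_h=\xi_0-2\sqrt{\eta\mu}\int h\,q_0\,dt, \tag{5}
$$

where $\|h\|^2=\int |h|^2dt$ and $y_h=\int hy\,dt/\|h\|$.

The shot noise $y_h$ cannot be observed separately from the signal. Its conjugate $x_h=\int hX\,dt/\|h\|$, however, is an observable of the received light. Before measuring $Z$, we apply a filter whose successful outcome has the real Kraus operator $F(x_h)$, with $0\le F\le1$. It changes the wavefunction of the noise mode from $\psi_0(x)=(2\pi)^{-1/4}e^{-x^2/4}$ to $\psi=F\psi_0$. The success probability is $P=\int\psi^2dx$, and the variance of $y_h$ becomes $s=4P^{-1}\int\psi'^2dx$. The statistics of $R_h$ are unchanged, because it depends only on $f$. Optimizing $h$ gives the heralded variance

$$
\mathcal V(s)=\min_h\big[\langle R_h^2\rangle+s\|h\|^2\big]. \tag{6}
$$

This is a Wiener filtering problem with the shot noise scaled by $s$. Its solution is $\mathcal V=V_{qq}\cos^2\theta+V_{qp}\sin2\theta+V_{pp}\sin^2\theta$, with [21]

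$$
V_{qq}=\frac{s(\Gamma'-\Gamma)}{4\eta\mu},\qquad
\frac{V_{qp}}{V_{qq}}=\frac{\Gamma'-\Gamma}{2\Omega},\qquad
\frac{V_{pp}}{V_{qq}}=1+\frac{\Gamma'(\Gamma'-\Gamma)}{2\Omega^2}, \tag{7}
$$

where $\Gamma'^2=\Gamma^2+2(\Omega'^2-\Omega^2)$ and $\Omega'^4=\Omega^4+16\eta Cn_0\Gamma^2\Omega^2/s$. These are the expressions of Ref. [6] with $n_{\rm tot}\to n_0$ and $\eta C\to\eta C/s$. Each $\theta$ needs its own measurement, so they are not the covariances of a single state.

The smallest $s$ at given $P$ solves a constrained variational problem of the kind introduced by Gendra *et al.* for phase estimation with pure states [15]. The solution is

$$
F(x)=\begin{cases}\dfrac{\cos kx}{\cos ka}\,e^{(x^2-a^2)/4},&|x|<a,\\[2mm] 1,&|x|\ge a,\end{cases} \tag{8}
$$

with $a^2=2\varphi\tan\varphi$, $k=\varphi/a$ and $0<\varphi<\pi/2$. As $\varphi$ increases, $P$ falls continuously from one to zero. This defines a function $s(P)$, given in closed parametric form in Ref. [21], with

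$$
s(1)=1,\qquad s(P)\simeq\frac{\pi^2}{2\ln(1/P)}\quad(P\to0). \tag{9}
$$

Since $\mathcal V(s)\to0$ as $s\to0$, any quadrature can be squeezed by any amount, with nonzero probability, whenever $\eta C>0$.

The same function limits every other detector, however many modes it acts on. For all $0<P\le1$ we prove [21]

$$
s(P)\,\mathcal V(1)\;\le\;V(P)\;\le\;\mathcal V\big(s(P)\big). \tag{10}
$$

At $P=1$ the bounds coincide. This recovers the variance of time-dependent homodyne detection [14], whose optimality among deterministic measurements is an instance of Personick's theory [22]. For $C\ll n_{\rm th}$ we have $n_0\simeq n_{\rm tot}$, so no deterministic detector improves on Eq. (1). Nor does amplitude modulation of the drive at the same peak power [21]. A filter with $s<1$ surpasses all of these schemes.

As $P\to0$ the optimum can be found exactly:

$$
\lim_{P\to0}V(P)\ln\frac1P=\frac{\pi^2}{4}K,\qquad K=\int_{-1}^{1}\frac{E(u)}{1-u^2}\,du . \tag{11}
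$$

The function $E(u)$ is a Wiener error with adjustable operator ordering,

$$
E(u)=\inf_L\|\xi-L\|_u^2,\qquad
\|A\|_u^2=\frac{1+u}{2}\langle A^\dagger A\rangle+\frac{1-u}{2}\langle AA^\dagger\rangle, \tag{12}
$$

where $L$ runs over complex linear functionals of the received field. We prove Eq. (11), with $K$ finite, for the steady state of a coherently driven linear optomechanical cavity of any linewidth and detuning. The bath may be any Gaussian bath for which $\langle[p(t)-p(0)]^2\rangle=O(|t|)$ [21]. The absence of a threshold is therefore not an artifact of eliminating the cavity. For Eq. (2), one finds simply $E(u)=\mathcal V(1-u^2)$.

We now compare these results with Eq. (1). For $\Gamma'\gg\Gamma$, the best quadrature in Eq. (7) has

$$
\mathcal V(s)=\sqrt{\frac{s\,n_0}{\eta C}}\;e^{-r},\qquad \sinh2r=\frac4Q\sqrt{\frac{\eta Cn_0}{s}} . \tag{13}
$$

Thus $\eta C>sn_0$ suffices for squeezing even when the measurement is slow ($r\ll1$). For fast measurement, $\eta Cn_0\gg Q^2$, Eq. (13) reduces to $(sC_*/C)^{3/4}$, where $C_*=n_0^{1/3}Q^{2/3}/4\eta$ is the deterministic threshold. In this regime Eq. (10) shows that, for squeezing with probability $P$,

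$$
C>s(P)\,C_*\ \ \text{is sufficient},\qquad C>s(P)^{4/3}\,C_*\ \ \text{is necessary}. \tag{14}
$$

Table I evaluates both conditions. For every entry, the variance from the single-mode filter is within a factor $s^{-1/4}<1.5$ of the best possible. At much smaller $P$ a collective measurement does better. For the best quadrature, Eq. (11) becomes

$$
V(P)\simeq\frac{\pi^2}{4}\Big(2-\frac\pi4\Big)\mathrm B\big(\tfrac12,\tfrac34\big)\frac{(C_*/C)^{3/4}}{\ln(1/P)}
\approx\frac{7.18\,(C_*/C)^{3/4}}{\ln(1/P)}, \tag{15}
$$

where $\mathrm B$ is the beta function.

**Table I.** Cooperativity for quantum squeezing by fast measurement, in units of $C_*$, from Eqs. (14) and (S3).

| $\varphi$ | Success probability $P$ | Sufficient, with Eq. (8) | Necessary, for any detector |
|---|---|---|---|
| 0 | 1 | 1 | 1 |
| 1.20 | 0.45 | 0.74 | 0.66 |
| 1.40 | 0.019 | 0.43 | 0.33 |
| 1.45 | $9.4\times10^{-4}$ | 0.33 | 0.22 |
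| 1.50 | $3.5\times10^{-7}$ | 0.20 | 0.12 |

The filter works because the amplitude quadrature commutes with the optomechanical interaction. Broadening its distribution afterwards is equivalent to having probed the oscillator with phase-squeezed light. The accompanying backaction is removed by Eq. (4). Unlike injected squeezing, the filter also acts on the vacuum admitted by earlier losses. Injected squeezing cannot reduce the imprecision below a fraction $1-\eta$ of shot noise, whereas $s(P)$ has no floor.

As an illustration, consider the room-temperature device assessed in Ref. [6], which reaches threshold at 675 nW with $\eta=0.5$ and $\mu/2\pi=4.5$ MHz. With $P\approx10^{-3}$, the threshold falls to about 220 nW. At threshold $1/\Gamma'\approx9$ ns, so a window of 100 ns is ample for one attempt. Repeated attempts would give about $10^4$ heralds per second. A simpler, suboptimal filter built from Gaussian gates and a two-photon coincidence approaches $s=0.55$ [21].

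These estimates assume an ideal detector placed after the loss $1-\eta$. The filter does not suppress technical readout noise or noise from losses behind it. The prepared state is non-Gaussian and is squeezed at the end of the window, rather than in the steady state. Equation (10) also shows that the logarithmic dependence on $P$ is unavoidable, so gains much beyond those in Table I require impractically long waits.

In summary, the cooperativity threshold for squeezing by continuous measurement applies only when the success probability is fixed. We have given a detector that removes the threshold, a bound on all detectors at every success probability, and the exact limit for rare heralding.

## References

[1] M. Rossi, D. Mason, J. Chen, Y. Tsaturyan, and A. Schliesser, Nature **563**, 53 (2018).

[2] L. Magrini *et al.*, Nature **595**, 373 (2021).

[3] A. C. Doherty and K. Jacobs, Phys. Rev. A **60**, 2700 (1999).

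[4] H. Müller-Ebhardt *et al.*, Phys. Rev. A **80**, 043802 (2009).

[5] B. B. Lane *et al.*, arXiv:2410.09208.

[6] C. Meng, G. A. Brawley, J. S. Bennett, M. R. Vanner, and W. P. Bowen, Phys. Rev. Lett. **125**, 043604 (2020); arXiv:1911.06412.

[7] F. W. Isaksen and U. L. Andersen, arXiv:2207.07785.

[8] R. Fukuzumi, K. Hatakeyama, D. Miki, and K. Yamamoto, arXiv:2508.14337.

[9] C. Meng *et al.*, Sci. Adv. **8**, eabm7585 (2022).

[10] C. Meng and W. P. Bowen, arXiv:2402.17460.

[11] A. A. Clerk, F. Marquardt, and K. Jacobs, New J. Phys. **10**, 095010 (2008).

[12] M. R. Vanner *et al.*, Proc. Natl. Acad. Sci. U.S.A. **108**, 16182 (2011).

[13] S. P. Vyatchanin and E. A. Zubova, Phys. Lett. A **201**, 269 (1995).

[14] H. Müller-Ebhardt, H. Miao, S. Danilishin, and Y. Chen, arXiv:1211.4315.

[15] B. Gendra, E. Ronco-Bonvehi, J. Calsamiglia, R. Muñoz-Tapia, and E. Bagan, Phys. Rev. A **88**, 012128 (2013); arXiv:1306.4861.

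[16] F. Hanamura, W. Asavanant, K. Fukui, S. Konno, and A. Furusawa, arXiv:2102.05276.

[17] J. Fiurášek, S. Grebien, and R. Schnabel, Phys. Rev. A **111**, 043704 (2025).

[18] M. R. Vanner, M. Aspelmeyer, and M. S. Kim, Phys. Rev. Lett. **110**, 010504 (2013).

[19] K. R. Bush and K. Børkje, arXiv:2311.03060.

[20] J. Combes, C. Ferrie, Z. Jiang, and C. M. Caves, Phys. Rev. A **89**, 052117 (2014).

[21] See the Supplemental Material below.

[22] S. D. Personick, IEEE Trans. Inf. Theory **17**, 240 (1971).

---

# Supplemental Material: Mechanical squeezing at any cooperativity via heralded continuous measurement

## Wiener filter

Equation (6) describes estimation from the signal $2\sqrt{\eta\mu}\,q_0$ in white noise of spectral density $s$. With $\mu_s=\eta\mu/s$, its steady-state Riccati equations are

$$
\begin{aligned}
\Omega V_{qp}&=2\mu_sV_{qq}^2,\\
\Omega(V_{pp}-V_{qq})&=(\Gamma+4\mu_sV_{qq})V_{qp},\\
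2\Gamma n_0&=\Omega V_{qp}+\Gamma V_{pp}+2\mu_sV_{qp}^2 .
\end{aligned} \tag{S1}
$$

Set $\Gamma'=\Gamma+4\mu_sV_{qq}$. The first two lines give Eq. (7). The third becomes $[\Omega^2+(\Gamma'^2-\Gamma^2)/2]^2=\Omega^4+16\mu_s\Gamma n_0\Omega^2$, which fixes $\Gamma'$. As $s\to0$, the quantities $V_{qq}$, $V_{qp}$ and $V_{pp}$ vanish as $s^{3/4}$, $s^{1/2}$ and $s^{1/4}$.

For $\Gamma'\gg\Gamma$, put $\sinh r=\Gamma'/2\Omega$. Then $\sinh2r=4\sqrt{\mu_s\Gamma n_0}/\Omega$ and

$$
\begin{pmatrix}V_{qq}&V_{qp}\\V_{qp}&V_{pp}\end{pmatrix}
=\frac{\sqrt{\Gamma n_0/\mu_s}}{\cosh r}\begin{pmatrix}1&\sinh r\\ \sinh r&\cosh2r\end{pmatrix}. \tag{S2}
$$

The eigenvalues are $\sqrt{\Gamma n_0/\mu_s}\,e^{\pm r}$, which gives Eq. (13).

For repeated attempts, we confine $h$ to one window and require it to cancel the values of $q$ and $p$ at the start of that window. The error and the success probability are then independent of earlier attempts. The variance is that of a Kalman filter started with no prior information. For fast measurement it approaches Eq. (7) at rate $\Gamma'$.

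## Amplitude filter

The parameters in Eq. (8) satisfy $k\tan ka=a/2$. For $|x|<a$,

$$
-\ln F(x)=\int_{|x|}^a\big(x'/2-k\tan kx'\big)\,dx' .
$$

The integrand is concave on $[0,a]$ and vanishes at both ends, so $F\le1$. As $\varphi$ grows, $a$ increases and $k$ decreases, so $F$ and $P$ decrease.

The filtered wavefunction is $\psi=\psi_0(a)\cos kx/\cos\varphi$ for $|x|<a$ and $\psi=\psi_0$ elsewhere. Integrating $\psi^2$ and $4\psi'^2$ gives

$$
\begin{aligned}
P&=\operatorname{erfc}\frac a{\sqrt2}+a\,\psi_0(a)^2\Big(\sec^2\varphi+\frac{\tan\varphi}{\varphi}\Big),\\
sP&=\operatorname{erfc}\frac a{\sqrt2}+a\,\psi_0(a)^2\,\frac{4\varphi}{\sin2\varphi}.
\end{aligned} \tag{S3}
$$

As $\varphi\to\pi/2$, we have $\ln(1/P)\simeq a^2/2$ and $s\simeq4k^2\simeq\pi^2/a^2$. This is Eq. (9).

We will need an extremal property of this filter. The function $w_P=-\psi'/\psi$ equals $k\tan kx$ for $|x|<a$ and $x/2$ elsewhere, and is continuous. Hence $U=4(w_P'-w_P^2)=-4\psi''/\psi$ equals $4k^2$ inside this interval and $2-x^2$ outside. Because $a^2+4k^2=4\varphi/\sin2\varphi\ge2$, we have $U\le4k^2$ everywhere. Any density $0\le\varrho\le\psi_0^2$ of total weight $P$ therefore obeys

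$$
\int U\varrho\,dx=4k^2P-\int_{|x|>a}(4k^2-U)\varrho\,dx\;\ge\;\int U\psi^2dx=s(P)P. \tag{S4}
$$

The simpler filter mentioned in the main text resembles squeezing distillation by two-photon subtraction [17]. Prepare two ancillas in the coherent states $|\pm i\lambda b\rangle$, and displace each by $\lambda x_h$ with a Gaussian nondemolition gate. Detecting one photon in each applies $F=\lambda^2(x_h^2+b^2)e^{-\lambda^2(x_h^2+b^2)}$. For $\lambda\to0$ the noise mode is left in a state proportional to $(1+b^2)|0\rangle+\sqrt2|2\rangle$. The choice $b^2=1+\sqrt6$ gives $s=3-\sqrt6\approx0.55$.

## Normal form

This section and the next three apply to any zero-mean Gaussian state of a field and a quadrature $\xi\ne0$ that commutes with it. We prove that

$$
V(P)\ge s(P)\,E(0). \tag{S5}
$$

We also prove Eq. (11) under two conditions:

(i) The field has a finite mean photon number in every finite time window.

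(ii) For some finite window and some $c,\gamma>0$, one has $E_{\rm w}(u)\le c(1-u^2)^\gamma$. Here $E_{\rm w}$ is Eq. (12) with $L$ restricted to that window.

It suffices to treat detectors with finitely many outcomes that act on a finite number $N$ of temporal modes. Continuous outcomes can be binned. By Kaplansky's density theorem [S1], the column of operators $\Pi_m^{1/2}$ is then a strong limit of finite-mode contractions, and the probabilities and errors in Eq. (3) converge. Our lower bounds are independent of $N$ and continuous in $P$, so they survive this limit.

By Williamson's theorem [S2], the $N$ modes have canonical quadratures $(x_j,y_j)$ in which their state is a product of thermal states. We write the variances as $\nu_j=\coth(\beta_j/2)$, with $0<\beta_j\le\infty$. Rotate each mode so that $\langle\xi y_j\rangle=0$, and let $d_j=\langle\xi x_j\rangle$.

In the norm $\|\cdot\|_u$, the Gram matrix of $(x_j,y_j)$ has diagonal entries $\nu_j$ and off-diagonal entries $\pm iu$. Minimizing Eq. (12) over these modes gives

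$$
E_N(u)=\langle\xi^2\rangle-\sum_{j=1}^N\frac{\nu_jd_j^2}{\nu_j^2-u^2}\;\ge\;E(u)\;\ge\;0 .
$$

Letting $u\to1$ shows that $d_j=0$ whenever $\nu_j=1$. Define $l_j=d_j/\sqrt{\nu_j^2-1}$, with $l_j=0$ for those pure modes. Also define $l_0^2=\lim_{u\to1}E_N(u)$, $\nu_0=1$ and $\beta_0=\infty$. Then, for $0<u_0<1$,

$$
\frac{E_N(u)}{1-u^2}=\sum_{j=0}^N\frac{\nu_jl_j^2}{\nu_j^2-u^2},\qquad
\int_{-u_0}^{u_0}\frac{E_N(u)}{1-u^2}\,du=2\sum_{j=0}^Nl_j^2\operatorname{artanh}\frac{u_0}{\nu_j}. \tag{S6}
$$

Now purify each mode with a partner $(\tilde x_j,\tilde y_j)$ in a two-mode squeezed vacuum, and add a partner $j=0$ in vacuum. The operator $\sum_{j\ge0}l_j\tilde x_j$ has the same variance as $\xi$ and the same covariances with the light. Since the state is Gaussian, all joint statistics agree, and we may set

$$
\xi=\sum_{j=0}^Nl_j\tilde x_j. \tag{S7}
$$

Let $\rho$ be the state of the partners, a product of thermal states with parameters $\beta_j$. Outcome $m$ leaves them in the unnormalized state $\sigma_m=\rho^{1/2}\Pi_m^{\mathsf T}\rho^{1/2}$. Hence

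$$
\sigma=\sum_m\sigma_m\le\rho,\qquad \operatorname{tr}\sigma=P. \tag{S8}
$$

Conversely, every $0\le\sigma\le\rho$ is heralded by the valid measurement operator $\Pi^{\mathsf T}=\rho^{-1/2}\sigma\rho^{-1/2}$, with inverses taken on the support of $\rho$ [S3].

## Bound at fixed success probability

For $0<\alpha\le1$, define

$$
W_\alpha=\sum_jl_j^2\tanh\frac{\alpha\beta_j}2,\qquad
\zeta=\frac1{\sqrt{W_\alpha}}\sum_jl_j\tanh\frac{\alpha\beta_j}2\;\tilde y_j .
$$

Then $[\xi,\zeta]=2i\sqrt{W_\alpha}$, and $\zeta$ has unit variance in the Gaussian state $\rho^\alpha/\operatorname{tr}\rho^\alpha$.

For a real Lipschitz function $w$, let $A=(\xi-c_m)/\sqrt{W_\alpha}+2iw(\zeta)$. Positivity of $A^\dagger A$ gives $(\xi-c_m)^2\ge4W_\alpha[w'(\zeta)-w(\zeta)^2]$. Summing over outcomes, the heralded variance $V$ of any detector satisfies

$$
PV\ge4W_\alpha\operatorname{tr}\big\{\sigma\,[w'(\zeta)-w(\zeta)^2]\big\}. \tag{S9}
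$$

Take $\alpha=1$ and $w=w_P$. By Eq. (S8), the density of $\zeta$ in $\sigma$ has weight $P$ and is at most $\psi_0^2$. Equation (S4) then gives $V\ge s(P)W_1$. Equation (S6) gives $W_1=E_N(0)\ge E(0)$, which proves Eq. (S5).

## Lower bound for rare heralding

Let $\Lambda=\ln(1/P)$ and $\tau=\sigma/P$, so that $\tau\le e^\Lambda\rho$. We first bound the tails of $\zeta$ in $\tau$, for $0<\alpha<1$.

For real $\lambda$, there is a displacement operator $D$ such that

$$
\rho^{\alpha/2}e^{\lambda\zeta}\rho^{\alpha/2}=e^{\lambda^2/2}D\rho^\alpha D^\dagger . \tag{S10}
$$

To see this, consider one mode with annihilation operator $\hat a$ and number operator $\hat n$. Both $e^{-b\hat n/2}e^{z\hat a^\dagger+z^*\hat a}e^{-b\hat n/2}$ and the displacement of $e^{-b\hat n}$ by $z/[2\sinh(b/2)]$ are proportional to

$$
\exp(ze^{-b/2}\hat a^\dagger)\,e^{-b\hat n}\exp(z^*e^{-b/2}\hat a).
$$

The prefactor in Eq. (S10) follows by taking the trace.

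The map $t\mapsto t^\alpha$ is operator monotone [S4], so $\tau^\alpha\le e^{\alpha\Lambda}\rho^\alpha$. Thus $\tau^{\alpha/2}=e^{\alpha\Lambda/2}G\rho^{\alpha/2}$ for some $G$ with $\|G\|\le1$. Hölder's inequality for Schatten norms [S4] and Eq. (S10) give

$$
\operatorname{tr}(\tau e^{\lambda\zeta})
\le\|\tau^{1-\alpha}\|_{1/(1-\alpha)}\,\|\tau^{\alpha/2}e^{\lambda\zeta}\tau^{\alpha/2}\|_{1/\alpha}
\le e^{\alpha\Lambda+\lambda^2/2}. \tag{S11}
$$

Fix $\delta>0$ and put $\zeta_0^2=2(1+\delta)\alpha\Lambda$. Markov's inequality with $\lambda=\pm\zeta_0$ shows that $|\zeta|>\zeta_0$ has probability at most $2e^{-\delta\alpha\Lambda}$ in $\tau$.

In Eq. (S9), choose $w=(\varphi/\zeta_0)\tan(\varphi\zeta/\zeta_0)$ for $|\zeta|\le\zeta_0$, continued by constants, with $0<\varphi<\pi/2$. Then $w'-w^2$ equals $\varphi^2/\zeta_0^2$ inside this interval and $-\varphi^2\tan^2\varphi/\zeta_0^2$ outside. Therefore

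$$
\Lambda V\ge\frac{2\varphi^2}{1+\delta}\,\frac{W_\alpha}{\alpha}\,\big(1-2e^{-\delta\alpha\Lambda}\sec^2\varphi\big). \tag{S12}
$$

It remains to bound $W_\alpha$ independently of $N$. Fix $u_0<1$ and let $b_j=\operatorname{artanh}(u_0/\nu_j)$. Then $b_j\le\beta_j/2$ and $b_j\le b_0=\operatorname{artanh}u_0$. Concavity gives $\tanh(\alpha\beta_j/2)\ge(b_j/b_0)\tanh(\alpha b_0)$. By Eq. (S6),

$$
W_\alpha\ge\frac{\tanh(\alpha b_0)}{2b_0}\int_{-u_0}^{u_0}\frac{E(u)}{1-u^2}\,du .
$$

Insert this in Eq. (S12) and let $\Lambda\to\infty$. Then take $\alpha\to0$, $\delta\to0$, $\varphi\to\pi/2$ and $u_0\to1$, in that order. We obtain

$$
\liminf_{P\to0}\Lambda V(P)\ge\pi^2K/4 . \tag{S13}
$$

## Optimal detector for rare heralding

We construct a single-outcome detector that attains Eq. (S13). It heralds a state of the partners that has small variance and lies in a subspace on which $\rho\ge e^{-\Lambda}$.

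*A single-mode state.* For every even $M\ge2$, there is a normalized state $|\chi\rangle$ with at most $M$ quanta such that

$$
\|(\hat a+\hat a^\dagger)\chi\|\le\frac{\pi}{2\sqrt M}. \tag{S14}
$$

Truncate $\hat a+\hat a^\dagger$ to the Fock states $0,\dots,M+1$. Its eigenvalues are the zeros of the Hermite polynomial $\mathrm{He}_{M+2}$. Let $z$ be the smallest positive zero. The even and odd parts of its eigenvector have equal norms, and the untruncated operator maps the even part to $z$ times the odd part. Taking $\chi$ to be the normalized even part, the left side of Eq. (S14) equals $z$.

The function $v=e^{-x^2/4}\mathrm{He}_{M+2}(x)$ obeys $v''+(M+\frac52-x^2/4)v=0$. The coefficient exceeds $M$ for $|x|\le\pi/(2\sqrt M)$. Sturm comparison with $\cos(\sqrt Mx)$ gives $z\le\pi/(2\sqrt M)$.

*Choice of window.* Fix $0<\delta<1/2$. As the window grows, $E_{\rm w}$ decreases to $E$. By condition (ii) and dominated convergence, we can fix a window that satisfies (ii) and has $\int_{-1}^1E_{\rm w}\,du/(1-u^2)<K+\delta$. Let $\bar n>0$ bound its mean photon number.

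For any $N$ modes in this window, $2\sum_{j\ge1}\nu_j$ is at most the trace of their covariance matrix. This holds because each conjugate pair of columns of a symplectic matrix has squared norms summing to at least two. Thus $\sum_j(\nu_j-1)/2\le\bar n$, and so

$$
\beta_j\ge\beta_*=\ln(1+1/\bar n),\qquad \prod_j(1-e^{-\beta_j})\ge e^{-\bar n}. \tag{S15}
$$

*Choice of modes.* Given a large $\Lambda$, set $B=\Lambda^{1/4}$ and $u_B=\tanh(B/2)$. Choose $u_0<1$ so that

$$
\beta\le2(1+\delta)\operatorname{artanh}[u_0\tanh(\beta/2)]\qquad\text{for }\beta_*\le\beta\le B .
$$

Along a complete set of modes of the window, $E_N$ decreases to $E_{\rm w}$. We can therefore choose $N$ so that $E_N(u_B)\le2c(1-u_B^2)^\gamma$ and the integral in Eq. (S6) is at most $K+2\delta$.

If $\beta_j>B$, then $\nu_j<1/u_B$, and so $\nu_j(1-u_B^2)/(\nu_j^2-u_B^2)\ge u_B/2$. The two parts of Eq. (S6) now give

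$$
\sum_{\beta_j>B}l_j^2=O(e^{-\gamma B}),\qquad
\sum_{\beta_j\le B}l_j^2\beta_j\le K_\delta\equiv(1+\delta)(K+2\delta). \tag{S16}
$$

*The heralded state.* Define

$$
\ell^2=\sum_{\beta_j\le B}l_j^2,\qquad
\bar\beta=\frac1{\ell^2}\sum_{\beta_j\le B}l_j^2\beta_j,\qquad
\hat a=\frac1\ell\sum_{\beta_j\le B}l_j\tilde a_j,
$$

where $\tilde a_j$ annihilates partner $j$. Let $M$ be the largest even integer with $M\bar\beta\le(1-2\delta)\Lambda$. Place the mode $\hat a$ in $|\chi\rangle$ and all orthogonal modes in vacuum. If $\ell=0$, use the vacuum for all modes, in which case Eq. (S17) below is immediate.

Consider $H=\sum_{\beta_j\le B}\beta_j\tilde a_j^\dagger\tilde a_j$, which conserves the total number of quanta. With $n\le M$ quanta in mode $\hat a$, it is distributed as a sum of $n$ independent variables, each equal to $\beta_j$ with probability $l_j^2/\ell^2$. These lie in $[0,B]$ and have mean $\bar\beta$. By Hoeffding's inequality [S5], the weight $\epsilon$ of $\chi$ on $H>(1-\delta)\Lambda$ obeys

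$$
\epsilon\le\exp\Big(-\frac{2\delta^2\Lambda^2}{MB^2}\Big)\le\exp\big(-2\delta^2\beta_*\sqrt\Lambda\big).
$$

Remove this component and normalize, obtaining $|\chi'\rangle$. On states with at most $M$ quanta, $\hat a+\hat a^\dagger$ has norm at most $2\sqrt{M+1}$. The modes with $\beta_j>B$ remain in vacuum. Hence

$$
\langle\chi'|\xi^2|\chi'\rangle
\le\frac{\ell^2}{1-\epsilon}\Big(\frac\pi{2\sqrt M}+2\sqrt{(M+1)\epsilon}\Big)^2+O(e^{-\gamma B})
\le\frac{\pi^2K_\delta+o(1)}{4(1-2\delta)\Lambda}. \tag{S17}
$$

The last step uses $\ell^2\bar\beta\le K_\delta$, $M\bar\beta\ge(1-2\delta)\Lambda-2B$ and $M\le\Lambda/\beta_*$.

By Eq. (S15), $\chi'$ is a superposition of eigenvectors of $\rho$ with eigenvalues at least $e^{-\bar n-(1-\delta)\Lambda}$. For $\Lambda\ge\bar n/\delta$ it follows that $e^{-\Lambda}|\chi'\rangle\langle\chi'|\le\rho$. The state can therefore be heralded with probability $P=e^{-\Lambda}$. Letting $\Lambda\to\infty$ and then $\delta\to0$ in Eq. (S17) gives $\limsup\Lambda V(P)\le\pi^2K/4$. Together with Eq. (S13), this proves Eq. (11).

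## Arbitrary cavity linewidth and detuning

We now verify conditions (i) and (ii) for $g,\eta>0$. With detuning $\Delta$, the fluctuations of the cavity and received fields obey

$$
\dot a_{\rm c}=-(\kappa/2-i\Delta)a_{\rm c}-igq+\sqrt\kappa\,a_{\rm in},\qquad
a_{\rm r}=\sqrt\eta\,(a_{\rm in}-\sqrt\kappa\,a_{\rm c})+\sqrt{1-\eta}\,a_{\rm in}' .
$$

The inputs $a_{\rm in}$ and $a_{\rm in}'$ annihilate the state. The received photon flux is thus $\eta\kappa\langle a_{\rm c}^\dagger a_{\rm c}\rangle$, which is finite in the steady state. This is condition (i).

The same equations give

$$
\frac{(\partial_t+\kappa/2-i\Delta)\,a_{\rm r}}{ig\sqrt{\eta\kappa}}=q+\hat v, \tag{S18}
$$

where $\hat v$ is a combination of $a_{\rm in}$, $a_{\rm in}'$ and their first derivatives. Choose a smooth real $h$, supported in $(-\varepsilon,0)$, with $\int h\,dt=\cos\theta$ and $\Omega\int th\,dt=\sin\theta$. By rescaling fixed functions, we can take $|h|=O(\varepsilon^{-2})$ and $|\dot h|=O(\varepsilon^{-3})$.

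Our assumption on the bath implies $q(t)=q(0)+\Omega t\,p(0)+O(|t|^{3/2})$ in root mean square. The Hermitian operator $R=\xi-\int hq\,dt$ therefore has $\langle R^2\rangle=O(\varepsilon)$.

Let $L$ be the integral of $h$ against Eq. (S18), so that $A=\xi-L=R-\int h\hat v\,dt$. Since $\hat v$ annihilates the state, $\langle A^\dagger A\rangle=\langle R^2\rangle$. Also $\langle AA^\dagger\rangle\le2\langle R^2\rangle+O(\varepsilon^{-5})$. For $u\ge0$, choosing $\varepsilon\propto(1-u)^{1/6}$ gives $E_{\rm w}(u)=O[(1-u)^{1/6}]$. Replacing $L$ by $L^\dagger$ shows that $E_{\rm w}$ is even, so condition (ii) holds with $\gamma=1/6$.

The argument also applies with the cavity eliminated. The left side of Eq. (S18) is then replaced by $(X+iY)/(2i\sqrt{\eta\mu})$, and the flux is $\eta\mu\langle q^2\rangle$.

## Evaluation for a fast resonant cavity

For a general complex functional $L$ of $X$ and $Y$,

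$$
\xi-L=R_h-\int hy\,dt+\int\tilde hx\,dt,
$$

where $h$ and $\tilde h$ are arbitrary complex functions. The optical terms are independent of $R_h$, and contribute $\|\tilde h-iuh\|^2+(1-u^2)\|h\|^2$ to $\|\xi-L\|_u^2$. Hence

$$
E(u)=\inf_h\big[\|R_h\|_u^2+(1-u^2)\|h\|^2\big]. \tag{S19}
$$

At $u=0$ the real and imaginary parts of $h$ decouple, and the optimal $h$ is real. Thus $E(0)=\mathcal V(1)$, and Eq. (S5) completes the proof of Eq. (10).

Suppose the drive is amplitude modulated, with measurement speed $\mu(t)\le\mu$. Absorbing the factor $\sqrt{\mu(t)/\mu}$ into $h$ and dropping the backaction of the lost light can only lower Eq. (S19). The deterministic variance is therefore at least $\mathcal V(1)$ evaluated at $n_0=n_{\rm th}+\frac12$. This justifies the comparison with modulated drives in the main text.

For $u\ne0$, note that $R_h$ is linear in $f$. Its norm depends on $u$ only through the antisymmetric part of the thermal force spectrum, which is a fraction $\tanh(\hbar|\omega|/2k_{\rm B}T)$ of the symmetric part. For a bath cut off at $\omega_{\rm c}$, it follows that

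$$
E(u)=\mathcal V(1-u^2), \tag{S20}
$$

with relative error at most $\hbar\omega_{\rm c}/2k_{\rm B}T$, uniformly in $u$. This error vanishes in the limit $\Omega'\ll\omega_{\rm c}\ll k_{\rm B}T/\hbar$ that underlies Eq. (2).

For fast measurement the best angle $\theta$ is small. Let $\vartheta=-\theta\Gamma'/\Omega$, with $\Gamma'$ evaluated at $s=1$. For $0<s\le1$, Eq. (S2) gives

$$
\mathcal V(s)=(C_*/C)^{3/4}\big(2s^{3/4}-2\vartheta s^{1/2}+\vartheta^2s^{1/4}\big).
$$

Define $I_b=\int_{-1}^1(1-u^2)^{b-1}du=\mathrm B(\frac12,b)$. Then $I_{1/2}=\pi$, $I_{1/4}I_{3/4}=4\pi$, and

$$
K=(C_*/C)^{3/4}\big(2I_{3/4}-2\pi\vartheta+I_{1/4}\vartheta^2\big).
$$

The minimum, at $\vartheta=\pi/I_{1/4}$, is $K=(2-\pi/4)\,I_{3/4}\,(C_*/C)^{3/4}$. Substitution in Eq. (11) gives Eq. (15).
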